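\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sp}{\mathcal{S}_{\rm prim}}
\newcommand{\Sf}{\mathcal{S}_{\rm fast}}
\newcommand{\wsl}{w_{\rm sl}}
\newcommand{\bsl}{b_{\rm sl}}
\newcommand{\bw}{\bar w}
\newcommand{\tb}{\tilde b}
\newcommand{\tw}{\tilde w}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Invasion fronts throughout the bistable range\\ of a reduced model for dryland vegetation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
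\maketitle

\begin{abstract}
Ja\"ibi, Doelman, Chirilus-Bruckner and Meron constructed traveling fronts between bare soil and uniform vegetation in a 2-component dryland model with a small diffusion ratio $\eps^2$. Their theorem requires a transversal intersection of two slow orbits inside a window of normal hyperbolicity. We remove these hypotheses: for small $\eps$, a front exists throughout the bistable parameter range. On an open part of this range the front has no slow-fast-slow skeleton, and the desert advances at a speed of order $1/\eps$. We also determine exactly when a slow-fast-slow front exists. We prove that it is then the only one of its type and that it is nonlinearly stable. Finally, we show that the higher order fronts and the slow wave trains proposed for this model do not occur for admissible parameters.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a water-limited landscape, bare soil and uniform vegetation can both be stable at the same rainfall. The fate of the landscape then depends on the motion of the interface between the two states, and desertification can proceed gradually by front propagation \cite{BHM}. The first questions about a bistable dryland model are therefore whether it has a traveling front, whether this front is unique and stable, and how fast it moves.

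We consider these questions for the model that was obtained in \cite{JDCM} from the model of Gilad et al.\ \cite{Gilad}. In scaled form, the biomass $B$ and the soil water $W$ satisfy
\begin{equation}
\label{eq:pde}
\left\{
\begin{aligned}
B_t&=B_{xx}+f(B,W), &\qquad f(b,w)&=b\,(w\,m(b)-1), &\quad m(b)&=a+b-b^2,\\
W_t&=\eps^{-2}W_{xx}+g(B,W), & g(b,w)&=\Psi-h(b)\,w, & h(b)&=\Phi+\Omega b+\Theta b^2,
\end{aligned}
\right.
\end{equation}
with $x\in\RR$. The admissible parameters are
\begin{equation}
\label{eq:adm}
a,\Psi,\Phi>0,\qquad \Theta\ge 0,\qquad \Omega\in\RR .
\end{equation}
Here $\Psi$ measures rainfall, $\Phi$ evaporation and $\Theta$ water uptake by the roots. The coefficient $\Omega$ is negative when shading saves more water than sparse vegetation takes up. A wave $(b,w)(\xi)$, $\xi=x-ct$, solves
\begin{equation}
\label{eq:tw}
b''+cb'+f(b,w)=0,\qquad \eps^{-2}w''+cw'+g(b,w)=0 .
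\end{equation}
A \emph{front} is a positive solution of \eqref{eq:tw} that tends to the bare soil state as $\xi\to-\infty$ and to the stable vegetation state as $\xi\to\infty$. Thus $c>0$ means that the desert advances.

The basic existence result is \cite[Theorem 3.4]{JDCM}; we use the numbering of the arXiv version. It provides a `primary' slow-fast-slow front with $c=\OO(1)$, if an unstable manifold of one reduced slow flow meets a stable manifold of another one transversally, at a water level at which both slow manifolds are normally hyperbolic. Theorems 3.5 and 3.6 of \cite{JDCM} add fronts to wave trains and countably many `higher order' fronts, under further hypotheses. Stability was left open. Later work on the transversal stability of such interfaces \cite{CDLOR,Carter} takes their stability in one space dimension as an assumption. Doelman \cite{Doe} derived the nonlinear eigenvalue problem that governs the slow parts of a pattern, and showed that it can be much richer than a Sturm--Liouville problem.

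Two classical theories are close to our problem. Layered fronts in activator-inhibitor systems and their stability are treated in \cite{IMN,NMIF}, and bistable fronts in cooperative systems in \cite{VVV}. For $\Omega<0$, however, the coupling $g_b=-h'(b)w$ can change sign along the front, and then \eqref{eq:pde} is of neither type.

Our only hypothesis is the bistability condition (H) of section \ref{sec:slow}. We prove the following.
\begin{itemize}
\item For every parameter combination satisfying (H) there is a front for all sufficiently small $\eps$ (Theorem \ref{T:all}). No intersection, transversality or overlap of normally hyperbolic slow manifolds is needed.
\item A slow-fast-slow front exists if and only if the parameters lie in an explicit set $\Sp$, which contains all bistable parameters with $\Omega\ge0$. This front is unique within its class and nonlinearly stable (Theorem \ref{T:prim}).
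\item On an explicit nonempty open set $\Sf$, disjoint from $\Sp$, the front that we construct has a positive speed of exact order $1/\eps$ (Theorem \ref{T:fast}).
\item The parameter sets on which \cite{JDCM} obtains slow wave trains, two primary fronts, or countably many fronts are empty under \eqref{eq:adm} (Theorem \ref{T:mel} and Corollary \ref{cor:none}). The configuration from which those results start lies in $\Sf$.
\end{itemize}
We do not prove existence for all $\eps>0$, except in the cooperative case, and we do not prove stability or uniqueness outside $\Sp$.

Several of our tools are standard. Approximation on bounded intervals goes back to \cite{BNS}, the sliding method is that of \cite{BN}, and the passage from an approximate layer solution to an exact one is in the spirit of \cite{HS}. Monotone bistable fronts with a unimodal nonlinearity have been studied for delay equations in \cite{TV}. Two ingredients are specific to the present problem. One is a truncation that makes the front monotone and turns out to be inactive for small $\eps$. The other is a comparison of weights, based on the convexity of $h$, that controls the slow eigenvalue problem in spite of its indefinite sign.

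Section \ref{sec:setup} treats the reduced problems and the perturbed slow flow. In section \ref{sec:fronts} we first classify the slow-fast-slow fronts and prove their stability, and then turn to the whole bistable range. Section \ref{sec:disc} is a discussion.

\section{Set-up of the existence problem}
\label{sec:setup}

Primes on profiles denote $\xi$-derivatives. We write $X=\eps\xi$ and $q=w_X$, and $\|\cdot\|$ is the supremum norm on $\RR$. We set
\[
w_0=\frac{\Psi}{\Phi},\qquad w_f=\frac{4}{1+4a},\qquad b_\pm(w)=\frac12\pm\sqrt{a+\frac14-\frac1w}\quad (w\ge w_f).
\]
The bare soil state is $(0,w_0)$. The slow manifold $\M^0=\{b=b'=0\}$ is of saddle type for $w<1/a$, and $\M^+=\{b=b_+(w),\,b'=0\}$ is of saddle type for $w>w_f$. The latter has a fold at $w=w_f$. Note that $b_+(1/a)=1$.

\subsection{The fast reduced problem}
\label{sec:fast}

For fixed $w=w_*\in(w_f,1/a)$, the equation $b''+cb'+f(b,w_*)=0$ has a bistable cubic nonlinearity. Put $b^+_*=b_+(w_*)$. Substitution shows that
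\begin{equation}
\label{eq:bstar}
b_*(\xi)=\frac{b_*^+}{1+\exp(-b_*^+\sqrt{w_*/2}\;\xi)},\qquad c_*=\sqrt{w_*/2}\,(2-3b_*^+)
\end{equation}
is a connection from $0$ to $b_*^+$. We use the following classical facts \cite{FM}, \cite[\S5.4]{Henry}. Up to translation, $(b_*,c_*)$ is the only such connection. Let $\LL_*=\partial_\xi^2+c_*\partial_\xi+f_b(b_*,w_*)$. For $\re\lambda\ge0$, the equation $\LL_*u=\lambda u$ has a nonzero bounded solution only if $\lambda=0$, and then $u$ is a multiple of $b_*'$. The equation $\LL_*u=b_*'$ has no bounded solution.

\subsection{The slow reduced problems and the background states}
\label{sec:slow}

Define
\[
Q(b)=h(b)-\Psi m(b),\qquad S(b)=\Phi-h(b)=-b(\Omega+\Theta b).
\]
Then $Q$ is a strictly convex quadratic and $S$ is concave. The reduced slow flows are
\begin{equation}
\label{eq:slow}
w_{XX}=\Phi w-\Psi\ \text{ on }\M^0,\qquad\quad w_{XX}=G(w):=h(b_+(w))\,w-\Psi=w\,Q(b_+(w))\ \text{ on }\M^+ .
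\end{equation}
The unstable manifold of $(w_0,0)$ in the first flow is the line $\ell^u=\{q=\sqrt\Phi\,(w-w_0)\}$. Uniform vegetation states correspond to zeros of $Q$, with $w=1/m(b)$. We assume throughout:
\begin{quote}
{\bf (H)} $w_0<1/a$, and $Q$ has two real zeros $b_u<b_s$ with $b_s>\frac12$ and $m(b_s)>0$.
\end{quote}
We write $w_s=1/m(b_s)$. Since $Q(0)=\Phi-a\Psi>0$, we have $b_u>0$. Condition (H) says that bare soil is stable and that the flow on $\M^+$ has a saddle, namely $(w_s,0)$. Apart from boundary cases, this is the whole range in which \eqref{eq:pde} is bistable for small $\eps$ \cite[\S2.3]{JDCM}. The flow on $\M^+$ has a second critical point, a center, exactly when $b_u>\frac12$.

Along $\M^+$, that is for $b=b_+(w)$, we put
\begin{equation}
\label{eq:kmu}
\mu=-f_b=wb(2b-1),\qquad k=-f_wg_b=b\,h'(b),\qquad\text{so that}\quad G'=h+k/\mu .
\end{equation}
The dispersion relation of $(b_s,w_s)$ at wave number $\kappa$ reads
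\begin{equation}
\label{eq:disp}
(\lambda+\mu+\kappa^2)(\lambda+h+\eps^{-2}\kappa^2)+k=0 .
\end{equation}
At this state $\mu>0$, $h=\Psi/w_s>0$ and $\mu h+k=\mu G'(w_s)>0$. Hence it is stable for every $\eps>0$, and so is $(0,w_0)$.

The relative position of $w_0$ and $w_s$ divides the bistable range into two parts.

\begin{lemma}
\label{lem:signs}
If $w_s\le w_0$, then $k\ge0$ on $\M^+$ and $b_u<\frac12$. If $w_0<w_s$, then $S>0$ on $(0,b_s]$.
\end{lemma}

\begin{proof}
We have $S(b_s)=\Psi/w_0-\Psi/w_s$. If $w_0<w_s$, the claim follows from $S(0)=0$ and concavity. If $w_s\le w_0$, then $\Omega+\Theta b_s\ge0$, and $b_s<1$ because $w_s<1/a$. So $h'(b)\ge\Omega+\Theta\ge0$ for $b\ge\frac12$. In particular $Q'(\frac12)=h'(\frac12)\ge0$, which gives $b_u<\frac12$.
\end{proof}

Two observations will be used repeatedly. First, $\mu$ is positive and increasing in $w$, while $k$ changes sign at most once, from negative to positive. On each compact subinterval of $(w_f,\infty)$ there is therefore a constant $\mu_1>0$ with
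\begin{equation}
\label{eq:mu1}
k\,(\mu-\mu_1)\ge0 .
\end{equation}
Indeed, take the value of $\mu$ at the sign change, or at the appropriate endpoint if there is none.

Second, let $w(X)>0$ solve $w_{XX}=hw-\Psi$ with a bounded coefficient $h=h(X)$. Integration by parts gives
\begin{equation}
\label{eq:hform}
\mathfrak h[v]:=\int |v_X|^2+h|v|^2\,dX=\int w^2\big|(v/w)_X\big|^2+\frac{\Psi}{w}|v|^2\,dX>0\qquad(v\ne0).
\end{equation}
This holds over a period if $w$ and $v$ are periodic. It holds over $\RR$ if $v\in H^1$ and $w^{\pm1}$ are bounded. No sign condition on $h$ is needed.

\subsection{The slow flow of the $\eps\neq0$ system}
\label{sec:slowfull}

The flow on the perturbed manifold $\M^+_\eps$ is $w_{XX}=G(w)+\eps c\,q\,\rho_1(w)+\OO(\eps^2)$, where
\[
\rho_1(w)=\frac{h'(b)\,b_+'(w)}{b(2b-1)}-1=\frac{k}{\mu^2}-1,\qquad b=b_+(w);
\]
see \cite[\S2.4]{JDCM}. For $c\neq0$, \cite[Theorem 2.4]{JDCM} introduces three parameter sets. The set $\mathcal R_{\rm Hopf}$ is determined by $\rho_1=0$ at the center. On $\mathcal S_{\rm per}$ a closed orbit persists, and on $\mathcal R_{\rm hom}$ the homoclinic loop persists. Persistence requires that $\int\rho_1q^2\,dX$ vanishes along the orbit.

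\begin{theorem}
\label{T:mel}
Suppose that the reduced flow on $\M^+$ has a center. Then $\rho_1<-1$ at the center, and
\[
\int\rho_1(w)\,q^2\,dX<-\int q^2\,dX
\]
along every closed or homoclinic orbit in $\{w>w_f\}$. Hence $\mathcal R_{\rm Hopf}$, $\mathcal S_{\rm per}$ and $\mathcal R_{\rm hom}$ contain no admissible parameters.
\end{theorem}

\begin{proof}
At the center $h=\Psi/w>0$ and $G'<0$, so $k<0$ by \eqref{eq:kmu}. Along an orbit, $q_{XX}=(h+k/\mu)q$. Multiplying by $q$ and using \eqref{eq:hform} gives $\int kq^2/\mu=-\mathfrak h[q]<0$. By \eqref{eq:mu1} we have $k/\mu^2\le k/(\mu\mu_1)$, so that $\int kq^2/\mu^2<0$.
\end{proof}

\section{Localized front patterns}
\label{sec:fronts}

\subsection{Touch down points on $\M^+$}
\label{sec:touch}

During a fast jump, $(w,q)$ is constant at leading order. An orbit that leaves bare soil therefore touches down on $\M^+$ at a point of $\ell^u$. The Hamiltonian of the flow on $\M^+$, normalized to vanish at the saddle, takes the following values on $\ell^u$:
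\begin{equation}
\label{eq:Delta}
\Delta(w)=\frac{\Phi}{2}(w-w_0)^2+\int_w^{w_s}G(y)\,dy,\qquad \Delta'(w)=\Phi w-\Psi-G(w)=w\,S(b_+(w)).
\end{equation}
This is an elementary function of $w\ge w_f$ and the parameters. Among the parameters satisfying (H), we define
\begin{align*}
\Sp&=\{w_s\le w_0\}\ \cup\ \big\{w_0<w_s,\ \ \Delta(\max\{w_0,w_f\})<0<\Delta(\min\{w_s,1/a\})\big\},\\
\Sf&=\{w_0<w_f,\ \ \Delta(w_f)>0\}.
\end{align*}
If $\Omega\ge0$, then $S(b_s)\le0$ and we are in $\Sp$. If $w_0<w_s$, then $\Delta$ is strictly increasing on $[w_f,w_s]$ by Lemma \ref{lem:signs}. In particular, the two sets are disjoint.

Call $(w_*,q_*)\in\ell^u$, with $w_f<w_*<1/a$, a \emph{jump point} if its forward orbit on $\M^+$ stays in a compact subset of $\{w>w_f\}$.

\begin{lemma}
\label{lem:skel}
The center, the closed orbits and the homoclinic loop in $\{w>w_f\}$, when present, lie in the sector $|q|<\sqrt\Phi\,(w-w_0)$. In particular they do not meet $\ell^u$.

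A jump point exists if and only if the parameters lie in $\Sp$. It is then unique, its orbit converges monotonically to $(w_s,0)$, and there is no homoclinic loop.
\end{lemma}

\begin{proof}
If there is a center, then $w_0<w_s$ by Lemma \ref{lem:signs}, so $G(w)<\Phi w-\Psi$ on $[w_f,w_s]$. Each of the listed orbits lies in $\{w\le w_s\}$ and has a leftmost point $(w_l,0)$, at which $G(w_l)\ge0$. Hence $w_l>w_0$, and on the orbit
\[
\tfrac12q^2=\int_{w_l}^wG(y)\,dy\le\int_{w_l}^w(\Phi y-\Psi)\,dy<\tfrac12\Phi(w-w_0)^2 .
\]
This proves the first claim. Consequently, a jump point must lie on the stable manifold $W^s$ of the saddle, and not on a loop.

Let $w_s\le w_0$. Then $G$ has the sign of $w-w_s$, so $W^s$ is the graph of a strictly decreasing function that vanishes at $w_s$. It meets $\ell^u$ exactly once, at some $w_*\in[w_s,w_0]\subset(w_f,1/a)$. There is no loop.

Let $w_0<w_s$. The part of $W^s$ in $\{w\ge w_s\}$ has $q\le0$ and misses $\ell^u$. The left branch of $W^s$ has $q>0$ unless it is a loop. So a jump point satisfies
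\[
\Delta(w_*)=0,\qquad \max\{w_0,w_f\}<w_*<\min\{w_s,1/a\}.
\]
By the monotonicity of $\Delta$, such a $w_*$ exists exactly on $\Sp$, and it is unique. Conversely, given this $w_*$, the function $U(w)=-\int_w^{w_s}G$ is positive at $w_*$ and zero at $w_s$. On $[w_*,w_s)$ its derivative $G$ changes sign at most once, from positive to negative. Hence $U>0$ there, and $q=\sqrt{2U(w)}$ is an orbit from $\ell^u$ to the saddle. As the left branch of $W^s$ meets $\ell^u$, it is not a loop.
\end{proof}

\subsection{Primary fronts: existence, uniqueness and stability}
\label{sec:prim}

For parameters in $\Sp$, let $\wsl\in C^1(\RR)$ be the solution of \eqref{eq:slow} that follows $\ell^u$ on $\M^0$ for $X<0$, passes through the jump point at $X=0$, and continues on $\M^+$. Put $\bsl=0$ for $X<0$ and $\bsl=b_+(\wsl)$ for $X>0$. Fix $\vartheta\in C^2(\RR)$, bounded together with two derivatives, such that $\vartheta=\bsl/b_*^+$ for $X>0$. With $b_*$ as in \eqref{eq:bstar}, set
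\[
\hat b(\xi)=b_*(\xi)\,\vartheta(\eps\xi).
\]

To state uniqueness we need a class that contains all orbits with a single fast jump, however often they oscillate afterwards. A \emph{1-front sequence} is a sequence of solutions $(b_n,w_n)$ of \eqref{eq:tw} on $\RR$, with speeds $c_n$ and $\eps=\eps_n\to0$, that has the following properties. The functions $b_n,w_n$ and the speeds $c_n$ are uniformly bounded. For some $\eta>0$ we have $w_n(0)\le1/a-\eta$, and $w_n\ge w_f+\eta$ on $[0,\infty)$. Finally,
\begin{equation}
\label{eq:onefront}
\lim_{Z\to\infty}\ \limsup_{n\to\infty}\Big(\sup_{\xi\le-Z}|b_n|+\sup_{\xi\ge Z}|b_n-b_+(w_n)|\Big)=0 .
\end{equation}
No convergence as $\xi\to\pm\infty$ is required.

\begin{theorem}
\label{T:prim}
Assume (H).
\begin{enumerate}
\item[(i)] For parameters in $\Sp$ and all small $\eps$, there is a front $(b_\eps,w_\eps)$ with speed $c_\eps$ such that
\[
\|b_\eps-\hat b\|+\|w_\eps-\wsl(\eps\,\cdot)\|+|c_\eps-c_*|=\OO(\eps).
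\]
\item[(ii)] The linearization of \eqref{eq:pde} about this front, on the bounded uniformly continuous functions, has $0$ as an algebraically simple eigenvalue. The rest of its spectrum lies in $\{\re\lambda\le-\delta_\eps\}$ for some $\delta_\eps>0$. Solutions that start sufficiently close to the front converge exponentially to one of its translates.
\item[(iii)] If a 1-front sequence exists, then the parameters lie in $\Sp$. For large $n$, we then have $c_n=c_{\eps_n}$, and $(b_n,w_n)$ is a translate of $(b_{\eps_n},w_{\eps_n})$.
\end{enumerate}
\end{theorem}

Given a transversal intersection and $w_s<1/a$, part (i) is \cite[Theorem 3.4]{JDCM}. We include it because all three parts follow from one linear estimate. We begin with the slow eigenvalue problem, which is of the type derived in \cite{Doe}. For $X>0$, let $h,k,\mu$ be evaluated along $\wsl$. For $X<0$, put $h=\Phi$, $k=0$ and $\mu=\mu_1$, where $\mu_1$ satisfies \eqref{eq:mu1} along $\wsl|_{X\ge0}$.

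\begin{lemma}
\label{lem:slowev}
For parameters in $\Sp$ and $\re\lambda\ge0$, the equation
\begin{equation}
\label{eq:slowev}
v_{XX}=V_\lambda(X)\,v\quad(X\ne0),\qquad V_\lambda=\lambda+h+\frac{k}{\lambda+\mu},
\end{equation}
has no nonzero bounded solution $v\in C^1(\RR)$. Moreover, $V_\lambda(\pm\infty)\notin(-\infty,0]$.
\end{lemma}

\begin{proof}
Clearly $V_\lambda(-\infty)=\lambda+\Phi\notin(-\infty,0]$. If $V_\lambda(\infty)=-\kappa^2$, then $(\lambda+\mu)(\lambda+h+\kappa^2)+k=0$ at $(b_s,w_s)$. This quadratic in $\lambda$ has positive coefficients, so it has no root with $\re\lambda\ge0$. A bounded solution $v\neq0$ therefore decays exponentially, and
\begin{equation}
\label{eq:energy}
\mathfrak h[v]+\lambda I+\int\frac{k|v|^2}{\lambda+\mu}\,dX=0,\qquad I=\int|v|^2\,dX .
\end{equation}
Here $\mathfrak h[v]>0$, by \eqref{eq:hform} with $w=\wsl$.

Suppose that $\lambda$ is not real. The imaginary part of \eqref{eq:energy} gives $\int k|v|^2/|\lambda+\mu|^2=I$. The real part and \eqref{eq:mu1} then give the contradiction
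\[
0=\mathfrak h[v]+I\re\lambda+\int\frac{k(\re\lambda+\mu)|v|^2}{|\lambda+\mu|^2}\,dX\ \ge\ \mathfrak h[v]+(2\re\lambda+\mu_1)I>0 .
\]

To treat real $\lambda$, we first show that $\mathfrak q[v]:=\mathfrak h[v]+\int k|v|^2/\mu$ is positive. If $w_s\le w_0$, this holds because $k\ge0$. If $w_0<w_s$, then $\phi=(\wsl)_X$ is positive and continuous, and it solves $\phi_{XX}=V_0\phi$ for $X\neq0$. By \eqref{eq:Delta}, $\phi_X$ jumps by $-\Delta'(w_*)<0$ at $X=0$. Integration by parts gives
\[
\mathfrak q[v]=\int\phi^2\big|(v/\phi)_X\big|^2\,dX+\frac{\Delta'(w_*)}{\phi(0)}|v(0)|^2>0 .
\]
Now let $\lambda\ge0$ and $t=\mu_1/(\lambda+\mu_1)\in(0,1]$. By \eqref{eq:mu1},
\[
\frac{k}{\lambda+\mu}-t\,\frac k\mu=\frac{\lambda\,k(\mu-\mu_1)}{\mu(\lambda+\mu)(\lambda+\mu_1)}\ge0 .
\]
So the left-hand side of \eqref{eq:energy} is at least $(1-t)\mathfrak h[v]+t\,\mathfrak q[v]>0$, again a contradiction.
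\end{proof}

Next we complete $\hat b$ to an approximate solution. Let $\hat w$ be the bounded solution of
\[
-\hat w_{XX}+\hat w=\wsl+g(\hat b,\wsl).
\]
The function $\wsl$ solves the same equation with $\bsl$ in place of $\hat b$, and $|\hat b-\bsl|\le Ce^{-\gamma|X|/\eps}$ for some $\gamma>0$. Hence $\|\hat w-\wsl\|=\OO(\eps)$, and $\hat w$ is bounded in $C^2$ as a function of $X$.

Let $N(b,w,c)$ denote the pair of left-hand sides in \eqref{eq:tw}. We claim that
\begin{equation}
\label{eq:res}
\|N(\hat b,\hat w,c_*)\|=\OO(\eps).
\end{equation}
For the second component this follows from the definition of $\hat w$. The first component equals $F(b_*(\xi),\eps\xi)+\OO(\eps)$, where
\[
F(b,X)=f(b\,\vartheta(X),\wsl(X))-\vartheta(X)f(b,w_*).
\]
Now $|F_b|\le C|X|$, $F(0,X)=0$, and $F(b_*^+,X)=0$ for $X\ge0$. So $|F(b_*(\xi),\eps\xi)|\le C\eps|\xi|e^{-\gamma|\xi|}$, which proves \eqref{eq:res}. The residual also tends to zero as $\xi\to\pm\infty$.

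For a triple $(b,w,c)$, let
\[
\LL\binom uv=\binom{u''+cu'+f_bu+f_wv}{v_{XX}+\eps cv_X+g_bu+g_wv},\qquad
\A(\lambda)(u,v,\sigma)=\Big((\LL-\lambda)\binom uv+\sigma\binom{b'}{w'},\ u(0)\Big).
\]
We use the supremum norm on the range of $\A(\lambda)$. On its domain we use
\[
\|(u,v,\sigma)\|_\eps=\|u\|+\|u'\|+\|u''\|+\|v\|+\|v_X\|+\|v_{XX}\|+|\sigma| .
\]

\begin{lemma}
\label{lem:est}
Let the parameters lie in $\Sp$, let $\Lambda>0$, and take $(b,w,c)=(\hat b,\hat w,c_*)$. There is a constant $C$ such that, for all small $\eps$,
\[
\|(u,v,\sigma)\|_\eps\le C\,\|\A(\lambda)(u,v,\sigma)\|
\]
whenever $\re\lambda\ge0$, $|\lambda|\le\Lambda$ and the left-hand side is finite.
\end{lemma}

\begin{proof}
Otherwise there are $\eps_n\to0$, $\lambda_n\to\lambda$ and triples $(u_n,v_n,\sigma_n)$ of norm $1$ whose images tend to zero. We pass to subsequences freely and let $\sigma_n\to\sigma$.

\emph{The component $u$ away from the jump.} Let $|\xi_n|\to\infty$. On bounded intervals around $\xi_n$, the coefficients and $v_n$ become constant and $\hat b'$ tends to zero. The limiting value of $f_b$ is negative, since $\wsl<1/a$ for $X\le0$ and $\wsl>w_f$ for $X\ge0$. The limiting equation $u''+c_*u'+(f_b-\lambda)u=-f_wv$ then has only one bounded solution, a constant. Therefore
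\begin{equation}
\label{eq:slave}
u_n(\xi_n)-\frac{f_w}{\lambda-f_b}\,v_n(\xi_n)\to0,
\end{equation}
with $f_b,f_w$ evaluated at $(\bsl,\wsl)(\eps_n\xi_n)$.

\emph{The component $v$.} As functions of $X$, the $v_n$ converge in $C^1_{\rm loc}$ to a bounded function $v$. We have $\hat w'=\OO(\eps_n)$, and $f_w=0$ on $\M^0$. By \eqref{eq:slave} and dominated convergence, $v$ solves \eqref{eq:slowev}, so $v=0$. Similarly, if $X_n\to\pm\infty$, then $v_n(X_n+\cdot)$ converges to a bounded solution of $v_{XX}=V_\lambda(\pm\infty)v$, which is zero. Thus $\|v_n\|\to0$.

\emph{The jump.} As functions of $\xi$, the $u_n$ converge locally to a bounded $u$ with
\[
(\LL_*-\lambda)u+\sigma b_*'=0,\qquad u(0)=0.
\]
If $\lambda\neq0$, then $u-\sigma b_*'/\lambda$ lies in the kernel of $\LL_*-\lambda$ and so vanishes. If $\lambda=0$, then $\sigma=0$ and $u$ is a multiple of $b_*'$. Both statements follow from section \ref{sec:fast}. In either case, $u(0)=0$ and $b_*'(0)>0$ give $u=0$ and $\sigma=0$.

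Together with \eqref{eq:slave}, this shows that $\|u_n\|+\|v_n\|+|\sigma_n|\to0$. The differential equations and interpolation now give $\|(u_n,v_n,\sigma_n)\|_{\eps_n}\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:prim}]
We use two standard results \cite[Chapter 5]{Henry}, \cite{San}. First, if a profile converges to spectrally stable states at both ends, then $\LL-\lambda$ is Fredholm of index $0$ in a half-plane $\re\lambda>-\delta$. This holds on the bounded uniformly continuous functions, and on those that vanish at infinity. Second, for a front of a semilinear parabolic system, the spectral property in (ii) implies the nonlinear stability stated there.

(i) Consider the map
\[
(u,v,\sigma)\mapsto\big(N(\hat b+u,\hat w+v,c_*+\sigma),\ u(0)\big).
\]
Its derivative at $0$ is $\A(0)$, and its derivative is Lipschitz on the unit ball of $\|\cdot\|_\eps$, uniformly in $\eps$. On functions that vanish at infinity, $\A(0)$ has index $0$. By Lemma \ref{lem:est} it is invertible there, with a uniformly bounded inverse. By \eqref{eq:res} and the contraction principle, the map has a zero of norm $\OO(\eps)$. This gives $(b_\eps,w_\eps,c_\eps)$.

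Clearly $w_\eps>0$, and $b_\eps>0$ on $[-Z,\infty)$ for any fixed $Z$ and small $\eps$. For large $Z$ we have $w_\eps m(b_\eps)<1$ on $(-\infty,-Z]$, so $b_\eps>0$ there by the maximum principle.

Applying Lemma \ref{lem:est} to the difference of two zeros shows in addition that this zero is unique in a ball of radius independent of $\eps$. This uniqueness holds among all bounded $(u,v)$, decaying or not.

(ii) Now take $\LL$ and $\A(\lambda)$ at the exact front. For $\re\lambda\ge0$ and large $|\lambda|$, the resolvents of $\partial_\xi^2+c_\eps\partial_\xi$ and $\partial_X^2+\eps c_\eps\partial_X$ have norm $\OO(1/|\lambda|)$, uniformly in $\eps$. So all eigenvalues with $\re\lambda\ge0$ satisfy $|\lambda|\le\Lambda$, with $\Lambda$ independent of $\eps$. For these $\lambda$, the operator $\A(\lambda)$ is an $\OO(\eps)$ perturbation of the one in Lemma \ref{lem:est}. Hence it is injective.

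Let $\varphi_0=(b_\eps',w_\eps')$, so that $\LL\varphi_0=0$ and $b_\eps'(0)\ne0$. Given $\varphi$, choose $t$ such that the first component of $\varphi-t\varphi_0$ vanishes at $\xi=0$. If $\LL\varphi=\lambda\varphi$, then $\A(\lambda)(\varphi-t\varphi_0,-\lambda t)=0$. So $\varphi=t\varphi_0$ and $\lambda t=0$. If $\LL\varphi=\varphi_0$, then $\A(0)(\varphi-t\varphi_0,-1)=0$, which is impossible. Thus $0$ is simple and is the only spectrum in $\{\re\lambda\ge0\}$. Since $\LL$ is sectorial and has only discrete spectrum in $\{\re\lambda>-\delta\}$, there is a gap.

(iii) It suffices to prove the claim along a subsequence of any given subsequence. As functions of $X$, the $w_n$ are bounded in $C^2$. By \eqref{eq:onefront}, they converge in $C^1_{\rm loc}$ to a bounded solution of \eqref{eq:slow}, on $\M^0$ for $X<0$ and on $\M^+$ for $X>0$. Boundedness for $X<0$ forces $(w,q)(0)\in\ell^u$, so this point is a jump point. By Lemma \ref{lem:skel}, the parameters lie in $\Sp$ and the limit is $\wsl$.

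The convergence is uniform on $\RR$. If $X_n\to-\infty$, then $w_n(X_n+\cdot)$ converges to a bounded entire solution on $\M^0$, that is, to $w_0$. On the right, take any small closed disc around the saddle $(w_s,0)$, and take $X_0$ such that the orbit of $\wsl$ lies in its interior for $X\ge X_0$. Suppose that $(w_n,q_n)$ reaches the boundary of the disc at a first $X_n>X_0$, for infinitely many $n$. Then $X_n\to\infty$, and $w_n(X_n+\cdot)$ converges to a nonconstant orbit on the unstable manifold of the saddle. This orbit stays in a compact subset of $\{w>w_f\}$, so it is a homoclinic loop. Lemma \ref{lem:skel} excludes this.

In the variable $\xi$, the $b_n$ converge locally to a connection from $0$ to $b_*^+$ of the fast reduced problem. Hence $c_n\to c_*$, and after bounded translations we have $b_n(0)=b_*(0)$ and $b_n\to b_*$ locally. With \eqref{eq:onefront}, this gives $\|b_n-\hat b\|+\|w_n-\hat w\|\to0$. By \eqref{eq:tw} and \eqref{eq:res}, $\|(b_n-\hat b,w_n-\hat w,c_n-c_*)\|_{\eps_n}\to0$. The local uniqueness in (i) completes the proof.
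\end{proof}

The higher order results of \cite{JDCM} assume that the flow on $\M^+$ has a center and a homoclinic loop in $\{w_f<w<1/a\}$.

\begin{corollary}
\label{cor:none}
If the flow on $\M^+$ has a homoclinic loop in $\{w>w_f\}$, then the parameters lie in $\Sf$ and there is no 1-front sequence. Moreover, under \eqref{eq:adm}:
\begin{itemize}
\item the set $\mathcal S^2_{\rm cs-prim}$ of \cite[Theorem 3.4]{JDCM}, on which there are two primary fronts, is empty;
\item the hypotheses of \cite[Theorems 3.5, 3.6]{JDCM} are never satisfied;
\item the skeletons of \cite[Theorems 3.9, 3.12]{JDCM}, which connect $\ell^u$ to a closed orbit, do not exist.
\end{itemize}
\end{corollary}

\begin{proof}
Let $(w_l,0)$ be the leftmost point of the loop. Then $\int_{w_l}^{w_s}G=0$ and $G>0$ on $[w_f,w_l]$, so $\Delta(w_f)>0$. By Lemma \ref{lem:signs}, $\Phi w_f-\Psi>G(w_f)>0$, so $w_0<w_f$. The remaining claims follow from Theorem \ref{T:prim}(iii), Lemma \ref{lem:skel} and Theorem \ref{T:mel}.
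\end{proof}

\begin{remark}
The discrepancy with \cite{JDCM} has two sources. There, the line $\ell^u$ is moved across the loop by increasing $\Phi$ while the flow on $\M^+$ is kept fixed. Along this path $\Theta$ decreases linearly in $\Phi$, and by Lemma \ref{lem:skel} it is negative when the line reaches the loop. In addition, $\mathcal R_{\rm Hopf}\ne\emptyset$ is inferred there from a sign change of $\rho_1$. By Theorem \ref{T:mel}, a zero of $\rho_1$ never coincides with the center. Neither point concerns the basic spots, gaps and periodic patterns of \cite{JDCM}, or the mechanism proposed there for general reaction terms.
\end{remark}

\subsection{Fronts in the whole bistable range}
\label{sec:all}

Outside $\Sp$ there is no skeleton to perturb. A front exists nevertheless.

\begin{theorem}
\label{T:all}
Assume (H). There is an $\eps_0>0$ such that \eqref{eq:pde} has a front for every $\eps\in(0,\eps_0)$. If $w_0<w_s$, then moreover:
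\begin{itemize}
\item the front can be chosen with $b'>0$, $w'>0$ and $-C\le c\le C/\eps$, where $C$ is independent of $\eps$;
\item if $h'(b_s)\le0$, such an increasing front exists for every $\eps>0$.
\end{itemize}
\end{theorem}

In the last case the system is cooperative between the two states, which is the setting of \cite{VVV}. Our proof covers this case at no extra cost.

The case $w_s\le w_0$ is contained in Theorem \ref{T:prim}. For the rest of this section we assume $w_0<w_s$. Then $S\ge0$ and $f_w\ge0$ for $b\in[0,b_s]$. We put
\[
d=\eps^{-2},\qquad \tau=\max\{1,\sqrt d\},\qquad c_0=2\sqrt{w_s/w_f},\qquad \bw=\min\{w,w_s\},
\]
and study the truncated system
\begin{equation}
\label{eq:trunc}
b''+cb'+f(b,\bw)=0,\qquad dw''+cw'+\bar g(b,w)=0,\qquad \bar g=-\Phi(w-w_0)+S(b)\,\bw .
\end{equation}
It agrees with \eqref{eq:tw} where $w\le w_s$. Its equilibria with $b\in[0,b_s]$ are $(0,w_0)$, $(b_s,w_s)$, and possibly intermediate ones. An intermediate equilibrium has $b=b_u$ if $w\le w_s$, and $b=1-b_s$ if $w>w_s$. We fix $0<\theta<\theta'<b_s$ such that $\theta'>\max\{b_u,\frac12\}$ and all intermediate equilibria have $b\in(\theta,\theta')$.

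\begin{lemma}
\label{lem:interval}
For every $d>0$ and all large $L$, system \eqref{eq:trunc} has a solution on $[-L,L]$ with
\[
(b,w)(-L)=(0,w_0),\qquad (b,w)(L)=(b_s,w_s),\qquad b(0)=\theta,
\]
such that $b$ and $\bw$ are nondecreasing. It satisfies $w_0\le w\le C$ and $-c_0\le c\le C\tau$, with $C$ independent of $L$ and $d$.
\end{lemma}

\begin{proof}
We shall use an elementary bound. Let $Dy''+cy'=F$ on $[-L,L]$, with $D\in\{1,d\}$, $c>0$ and $|y|,|F|\le M$. There is a point of $[-L,-L+\tau]$ at which $|y'|\le2M/\tau$. Integrating from there, and using $e^{-c\tau/D}\le\tau/c$, we obtain
\begin{equation}
\label{eq:der}
|y'|\le3M/c\quad\text{on }[-L+2\tau,L].
\end{equation}

\emph{Step 1: the biomass equation.} Let $\mathcal K$ be the set of continuous nondecreasing functions $\omega:[-L,L]\to[w_0,w_s]$. For $\omega\in\mathcal K$ and $c\in\RR$, consider
\[
b''+cb'+f(b,\omega)=0,\qquad b(-L)=0,\quad b(L)=b_s .
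\]
The constants $0$ and $b_s$ are a subsolution and a supersolution. So there is a solution with values in $[0,b_s]$, and any such solution satisfies $0<b<b_s$ in the interior.

Let $b_1,b_2$ be two such solutions and $s\in(0,2L)$. Since $f_w\ge0$, the translate $b_2(\cdot+s)$ is a supersolution on $[-L,L-s]$. It exceeds $b_1$ at both endpoints, and it does so everywhere if $s$ is close to $2L$. By the strong maximum principle, no contact can occur as $s$ decreases. Hence $b_2(\cdot+s)>b_1$ for all $s$, so the solution is unique and strictly increasing.

As $b'\ge0$, the solution for a larger speed is a supersolution for a smaller one. The same argument then shows that $b(0)$ is strictly increasing in $c$. By uniqueness and compactness, $b$ depends continuously on $(c,\omega)$.

If $c\le-c_0$, then $f/b\le c^2/4$, so $be^{c\xi/2}$ is convex. This gives $b(0)\le b_se^{-c_0L/2}<\theta$ for large $L$. If $c>0$, then \eqref{eq:der} gives $b_s-b(0)\le CL/c$. So there is exactly one $c>-c_0$ with $b(0)=\theta$. For fixed $L$ this speed is bounded on $\mathcal K$, and $(b,c)$ depends continuously on $\omega$.

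\emph{Step 2: a fixed point.} With this $(b,c)$, solve the linear problem
\[
dw''+cw'-\Phi(w-w_0)=-S(b)\,\omega,\qquad w(-L)=w_0,\quad w(L)=w_s .
\]
The maximum principle gives $w_0\le w\le C$. Define
\[
(T\omega)(\xi)=\min\Big\{w_s,\ \max_{[-L,\xi]}w\Big\}.
\]
The map $T:\mathcal K\to\mathcal K$ is continuous and compact. By Schauder's theorem it has a fixed point $\omega$, and clearly $\bw\le\omega\le w_s$.

We claim that $w\ge\omega$, so that $\omega=\bw$. Suppose that $w(\xi)<\omega(\xi)=:\omega_1$ at some point. Let $(\xi_1,\xi_2)\ni\xi$ be the maximal interval on which $w<\omega_1$. Then $w=\omega_1$ at both of its ends, and $\omega\equiv\omega_1$ on it. The function $y=w-\omega_1$ satisfies
\begin{equation}
\label{eq:y}
dy''+cy'-\Phi y=-g(b,\omega_1)+S(b)(\omega_1-\omega).
\end{equation}
At its negative minimum $\xi_3\in(\xi_1,\xi_2)$ the left-hand side is positive. So $g(b(\xi_3),\omega_1)<0$. The function $g(\cdot,\omega_1)$ is concave and $g(b_s,\omega_1)\ge0$. Hence $g(b,\omega_1)<0$ for all $b\le b(\xi_3)$, and the right-hand side of \eqref{eq:y} is positive on $[-L,\xi_3]$. Since $y<0$ at $-L$ and at $\xi_3$, the maximum principle gives $y(\xi_1)<0$. This is a contradiction.

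\emph{Step 3: the upper bound on $c$.} We have $f(\theta',w_s)>0$. If $f(\theta',w)\le0$, then $w\le1/m(\theta')$, and $Q(\theta')<0$ gives $g(\theta',w)>0$. By compactness there is a $\delta>0$ with the following property. For each $w^\circ\ge w_0$, on the $\delta$-neighborhood of $(\theta',w^\circ)$ either $f(b,\bw)\ge\delta$ throughout, or $w<w_s$ and $g\ge\delta$ throughout.

Let $b(\xi_L)=\theta'$, so that $\xi_L>0$, and let $L\ge3\tau$. If $c/\tau$ is large, then by \eqref{eq:der} the solution stays in one such neighborhood on $J=[\xi_L-\tau,\xi_L]$. One of its components $y$ then satisfies $Dy''+cy'\le-\delta$ on $J$ and $y'(\xi_L)\ge0$. Consequently
\[
\frac{3M}{c}\ge y'(\xi_L-\tau)\ge\frac\delta c\big(e^{c\tau/D}-1\big)\ge\frac\delta\tau .
\]
This bounds $c/\tau$.
\end{proof}

\begin{lemma}
\label{lem:line}
For every $d>0$, system \eqref{eq:trunc} has a solution on $\RR$ that connects $(0,w_0)$ to $(b_s,w_s)$, with $b'>0$ and $\bw$ nondecreasing. It satisfies the bounds of Lemma \ref{lem:interval}.
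\end{lemma}

\begin{proof}
Consider a bounded solution on a half-line, with $b$ and $\bw$ nondecreasing. Then $b$ and $\bw$ have limits at infinity. So does $w$, since it solves a linear equation with a convergent forcing term. The limit is an equilibrium.

Suppose that $b$ is nonconstant and that the limit is an intermediate equilibrium $(b_e,w_e)$. We claim that $c>0$ if this limit is attained at $+\infty$, and $c<0$ if it is attained at $-\infty$. We treat the first case; the second follows by reversing the inequalities.

Since $f(b,\bw)\le f(b,\bw_e)\le C(b_e-b)$, the strong maximum principle gives $b<b_e$. Moreover, there is an $\alpha\ge0$ such that $f+\alpha\bar g<0$ for large $\xi$. If $b_e<\frac12$, take $\alpha=0$, because $f(b,\bw_e)=b\,(m(b)/m(b_e)-1)<0$. If $b_e\ge\frac12$, then $\bw_e=1/m(b_e)<w_s$. So $b_e=b_u$, and the truncation is inactive near the equilibrium. At the equilibrium,
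\[
\partial_b(f+\alpha g)=w\,(bm'-\alpha h'),\qquad \partial_w(f+\alpha g)=m\,(b-\alpha\Psi).
\]
For $\alpha=b_u/\Psi$ the first expression equals $-wb_uQ'(b_u)/\Psi>0$. So both are positive for slightly smaller $\alpha$, which gives the required inequality. If $c\le0$, then for large $\xi$
\[
(b+\alpha dw)''=-(f+\alpha\bar g)-c\,(b'+\alpha w')>0 .
\]
This is impossible for a bounded nondecreasing function, and the claim follows.

Now let $L\to\infty$ in Lemma \ref{lem:interval}. Along a subsequence, the speeds converge to some $c$ and the solutions converge locally to a solution on $\RR$ with $b(0)=\theta$. By the choice of $\theta$, its limit at $-\infty$ is $(0,w_0)$.

Suppose that its limit at $+\infty$ is intermediate. Then $c>0$ by the claim. Moreover, the points $\xi_L$ at which $b=\theta'$ tend to $\infty$. Translating by $\xi_L$, we obtain a second limiting solution on $(-\infty,0]$, with the same speed, with $b(0)=\theta'$ and with $b\ge\theta$. Its limit at $-\infty$ is intermediate, so $c<0$. This contradiction shows that the first solution tends to $(b_s,w_s)$.

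Finally, $p=b'\ge0$ satisfies $p''+cp'+f_bp=-f_w\bw'\le0$ almost everywhere. Hence $p>0$.
\end{proof}

It remains to show that the truncation is inactive. If the water level reached $w_s$, then $w'$ would be of size $1/d$ across the whole interface. We show that this is too small to be compatible with monotonicity on the bare side.

\begin{lemma}
\label{lem:noover}
If $h'(b_s)\le0$, or if $d$ is sufficiently large, then the solution of Lemma \ref{lem:line} satisfies $w<w_s$ on $\RR$.
\end{lemma}

\begin{proof}
Put $\tb=b_s-b>0$, $\tw=w_s-\bw\ge0$ and $r=dw'$. Then
\begin{equation}
\label{eq:gbar}
\bar g=\big(S(b)-S(b_s)\big)w_s+h(b)\,\tw-\Phi(w-\bw)\ \le\ \big(S(b)-S(b_s)\big)w_s+\Phi\,\tw,\qquad r'=-\bar g-\frac cd\,r .
\end{equation}
Suppose that $w$ reaches $w_s$, for the first time at $\xi_1$. Then $w\ge w_s$ on $[\xi_1,\infty)$, and $w$ attains its maximum there.

If $h'(b_s)\le0$, then $S$ is strictly increasing on $[0,b_s]$. At the maximum we then have $dw''=-\bar g>0$, which is absurd.

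In general, let $\xi_2$ be the first zero of $w'$ in $[\xi_1,\infty)$, so that
\begin{equation}
\label{eq:rpos}
r\ge0\quad\text{on }(-\infty,\xi_2].
\end{equation}
Translate so that $b(0)=\frac12$. All constants below are independent of $d\ge2$.

\emph{Step 1: the region $b\ge\frac12$.} We have
\[
f(b,\bw)=w_sb\,(b+b_s-1)\,\tb-b\,m(b)\,\tw .
\]
So there are $\delta,\kappa>0$ such that $f\ge\kappa\tb$ whenever $b\ge\frac12$ and $\tw\le\delta\tb$. Let $[\xi_3,\infty)$ be the largest half-line in $[0,\infty)$ on which $\tw\le\delta\tb$. It exists because $\tw=0$ for $\xi\ge\xi_1$.

Let $\nu$ be the positive root of $\nu(\nu-c)=\kappa$. Then $\nu>c$, and $\nu\ge\nu_0>0$ because $c\ge-c_0$. On $[\xi_3,\infty)$, the bounded function $y=b'-\nu\tb$ satisfies $y'\le(\nu-c)y$. Thus $e^{-(\nu-c)\xi}y$ is nonincreasing with limit $0$, and
\begin{equation}
\label{eq:plow}
b'\ge\nu\tb\quad\text{on }[\xi_3,\infty).
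\end{equation}

By \eqref{eq:gbar}, $\bar g\le C_1\tb$ on this half-line. Put $M=4C_1/\nu_0$. At any point of the half-line where $r=M\tb$,
\[
(r-M\tb)'\ge\Big(-C_1-\frac{M\nu}{d}+M\nu\Big)\tb>0 .
\]
Since $r(\xi_2)=0<M\tb(\xi_2)$, it follows that $r<M\tb$ on $[\xi_3,\xi_2]$, if this interval is nonempty. As $\bw$ is constant beyond $\xi_2$, we find from \eqref{eq:plow} that
\[
\tw(\xi)\le\frac Md\int_\xi^\infty\tb\ \le\frac{M}{d\nu_0}\,\tb(\xi)\qquad(\xi\ge\xi_3).
\]
For $d>M/(\delta\nu_0)$ this improves the defining inequality strictly, so $\xi_3=0$. At the point $\xi_4=\min\{0,\xi_2\}$ we thus have
\begin{equation}
\label{eq:xi4}
0\le r(\xi_4)\le Mb_s,\qquad \tw(\xi_4)\le \frac{Mb_s}{d\nu_0}.
\end{equation}

\emph{Step 2: the region $b\le\frac12$.} The function $z=b'/b>0$ solves
\[
z'=-z^2-cz-R,\qquad R=\bw\,m(b)-1 .
\]
It is bounded, since a large value would lead to blow-up in backward time. As $\xi\to-\infty$ we have $R\to aw_0-1<0$. So $z$ tends to the positive root $z_-$ of $z^2+cz=1-aw_0$, and $2z_-+c>0$. Hence $b^2e^{c\xi}z'\to0$ as $\xi\to-\infty$.

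On $(-\infty,0]$ the function $R$ is nondecreasing, so
\[
(b^2e^{c\xi}z')'=-b^2e^{c\xi}R'\le0 .
\]
Therefore $z$ is nonincreasing there. With $\beta=2b_s-1>0$, inequality \eqref{eq:plow} at $\xi=0$ gives
\[
z_-\ge z(\xi)\ge z(0)\ge\beta\nu\qquad(\xi\le0).
\]
This has two consequences. First, $b\le\frac12e^{\beta\nu_0\xi}$ for $\xi\le0$, so $\int_{-\infty}^0S(b)\,d\xi\le C$. Second, if $c>0$ then $\beta c\le z_-\le1/c$. So $|c|$ is bounded independently of $d$.

\emph{Step 3: conclusion.} Fix $Z>0$. By \eqref{eq:gbar}, \eqref{eq:xi4} and the bound on $c$, the function $r$ is bounded on $[\xi_4-Z,\xi_4]$, uniformly in $d$. Hence $\tw=\OO(1/d)$ on this interval. Integrating \eqref{eq:gbar} gives
\[
r(\xi_4-Z)\le Mb_s+w_s\int_{-\infty}^0S(b)\,d\xi-w_sS(b_s)\,Z+\OO(1/d),
\]
where only the last term has a constant depending on $Z$. Since $S(b_s)>0$, the right-hand side is negative if we choose first $Z$ and then $d$ large. This contradicts \eqref{eq:rpos}.
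\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}]
By Lemmas \ref{lem:line} and \ref{lem:noover} we have a front with $b'>0$, $w'\ge0$, $w<w_s$ and the stated bounds on $c$. Suppose that $w'$ vanishes at some point. There $w''=0$ and $w'''\ge0$, so $g=0$ and $h'(b)b'w=dw'''\ge0$. By convexity $h(b)\le h(b_s)$. Then $h(b)w<h(b_s)w_s=\Psi$, which contradicts $g=0$.
\end{proof}

\subsection{Fast desertification fronts}
\label{sec:fastfronts}

On $\Sf$ the upper bound on the speed in Theorem \ref{T:all} has the correct order.

\begin{theorem}
\label{T:fast}
Let the parameters lie in $\Sf$. There is a $\gamma>0$ such that, for small $\eps$, every front with $b'>0$ and $w'>0$ has $|c|\ge\gamma/\eps$. In particular, the front of Theorem \ref{T:all} satisfies $\gamma/\eps\le c\le C/\eps$.
\end{theorem}

\begin{proof}
Suppose that there are such fronts $(b_n,w_n)$ with $\eps_n\to0$ and $\eps_nc_n\to0$. As functions of $X$, the $w_n$ are bounded in $C^2$. So $w_n'$, $w_n''$ and $c_nw_n'$ tend to zero uniformly.

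Write $b_n=\beta_n(w_n)$, with $\beta_n$ increasing on $(w_0,w_s)$. By Helly's theorem, a subsequence converges pointwise to a nondecreasing function $\beta$. For $\phi\in C_c^1(w_0,w_s)$, multiply the first equation of \eqref{eq:tw} by $\phi(w_n)w_n'$ and integrate by parts:
\[
\int_{w_0}^{w_s}f(\beta_n(w),w)\,\phi(w)\,dw=\int_\RR b_n'\,\big(\phi'(w_n)(w_n')^2+\phi(w_n)w_n''-c_n\phi(w_n)w_n'\big)\,d\xi .
\]
The right-hand side tends to zero, because $\int|b_n'|=b_s$. Thus $\beta(w)\in\{0,b_-(w),b_+(w)\}$ for almost every $w$. Since $b_-$ is strictly decreasing, $\beta=b_-$ at no more than one point. So there is a $w_j\in[w_f,w_s]$ such that, almost everywhere, $\beta=0$ on $(w_0,w_j)$ and $\beta=b_+$ on $(w_j,w_s)$.

Multiplying the second equation of \eqref{eq:tw} by $w_n'$ gives
\[
-\int_{w_0}^{w_s}g(\beta_n(w),w)\,dw=c_n\int_\RR(w_n')^2\,d\xi\to0 .
\]
The left-hand side tends to $\Delta(w_j)\ge\Delta(w_f)>0$, a contradiction. The last statement follows from $c\ge-C$.
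\end{proof}

\begin{remark}
The set $\Sf$ is open and nonempty, and it is not contained in the cooperative range. To see this, choose $a>0$, $0<b_u<b_s$ and $0<\Psi\le A$. The admissible parameters
\[
\Theta=A-\Psi,\qquad\Omega=\Psi-A(b_u+b_s),\qquad\Phi=Ab_ub_s+a\Psi
\]
give $Q(b)=A(b-b_u)(b-b_s)$. If $\frac12<b_s<1$ and $b_u$ is close to $b_s$, there is a small homoclinic loop, and Corollary \ref{cor:none} applies. Now take instead $b_u=\frac14$ and $\Psi=A/4$, and let $b_s\downarrow\frac12$. Then $S(b_s)\to A/16$, so $w_0<w_f$ in the limit and $\Delta(w_f)\to\frac12\Phi(w_f-w_0)^2>0$. At the same time $h'(b_s)\to A/4>0$.
\end{remark}

\section{Discussion}
\label{sec:disc}

For small $\eps$, the 1-front problem for \eqref{eq:pde} is organized by the single function $\Delta$. On $\Sp$ there is exactly one slow-fast-slow front and it is stable. This verifies, for this model, the assumption of longitudinal stability on which the transversal criteria of \cite{CDLOR} rest.

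On $\Sf$, shading keeps the vegetated soil wetter than bare soil, and bare soil is too dry to support any vegetation. The desert then advances at a speed of order $1/\eps$, a scale set by the diffusion of water instead of the dispersal of biomass. Such fronts cannot be seen in a construction that takes $c=\OO(1)$. They occur in particular at the parameter values for which \cite{JDCM} anticipated a family of ever slower fronts.

The rest of the bistable range consists of the boundary case $w_0<w_f$, $\Delta(w_f)=0$, and of the case $w_s>1/a$, $\Delta(1/a)\le0$. In the latter case the jump would take place where $\M^0$ is no longer of saddle type. Theorem \ref{T:all} gives a front in both cases, but we have not determined its speed.

The strongest statement one could hope for is that (H) implies the existence of a stable front for every $\eps>0$. We have not proved this. For moderate $\eps$ and $h'(b_s)>0$, the spatial eigenvalues at $(b_s,w_s)$ can be complex. Lemma \ref{lem:noover} must then fail, and a construction has to allow oscillating tails. For small $\eps$, what remains open is stability and uniqueness outside $\Sp$, since Lemma \ref{lem:est} relies on a bistable fast jump. Finally, our uniqueness theorem concerns fronts with one jump and bounded speed. It does not exclude fronts with several jumps, or additional fronts with unbounded speed.

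\end{document}
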